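\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HF}{\widehat{HF}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[A short proof of Jabuka's rank formula]{A short proof of Jabuka's rank formula for Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heegaard Floer homology, Dehn surgery, mapping cone.}

\begin{abstract}
Jabuka found the rank of $\HF$, in each spin$^c$-structure, for every non-zero surgery on a knot in $S^3$, by working through the Ozsv\'ath--Szab\'o mapping cone case by case. We replace the cases by one observation: the differential of the cone has the largest rank that two obvious bounds allow. This gives a single formula, valid for all knots and both signs of the slope, from which Jabuka's can be read off. His genus bound on the number of distinct ranks follows in a few lines.
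\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and results}
Ozsv\'ath and Szab\'o \cite{OS11} express the Heegaard Floer homology of $p/q$-surgery on a knot $K\subset S^3$ as the homology of a mapping cone. For the hat version, the data that matter are the vector spaces $H_s=H_*(\hat A_s;\Q)$, $s\in\Z$, and two linear functionals $v_s,h_s\colon H_s\to\Q$, recalled in Section \ref{Review}. In terms of these data and the invariant
$$\nu=\min\{s\in\Z\mid v_s\neq0\},$$
they computed the total rank of $\HF(S^3_{p/q}(K))$ \cite[Proposition 9.6]{OS11}. Jabuka \cite{Jab} then computed the rank in each spin$^c$-structure. Our purpose is to give a short proof of his theorem.

Throughout, $p\neq0$ and $q>0$ are relatively prime, and spin$^c$-structures on $S^3_{p/q}(K)$ are labeled by $[i]\in\Z/p\Z$ as in Theorem \ref{Cone} below. For an integer $x$ write $\bar x=\lfloor x/q\rfloor$, and put
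$$\varphi_i(s)=\#\{x\in i+p\Z\mid \bar x=s\},\qquad
\mathcal S_i=\sum_{s\in\Z}\varphi_i(s)\,(\dim H_s-1).$$
Let $\rho_s\in\{0,1,2\}$ be the rank of the map $(v_s,h_s)\colon H_s\to\Q^2$. The number $\rho_0$ is written $\rk(\hat v_0+\hat h_0)$ in \cite{Jab}.

\begin{theorem}[{Jabuka \cite[Theorem 1.1]{Jab}}]\label{Main}
Let $K\subset S^3$ be a knot with $\nu\ge0$.
\begin{itemize}
\item[(i)] If $\nu>0$, then
$$\rk\HF(S^3_{p/q}(K),[i])=
\begin{cases}
1+\mathcal S_i & \text{if } p\ge(2\nu-1)q,\\
-1+2\sum_{|s|<\nu}\varphi_i(s)+\mathcal S_i & \text{if } 0<p\le(2\nu-1)q,\\
1+2\sum_{|s|<\nu}\varphi_i(s)+\mathcal S_i & \text{if } p<0.
\end{cases}$$
\item[(ii)] If $\nu=0$, then
$$\rk\HF(S^3_{p/q}(K),[i])=
\begin{cases}
-1+\mathcal S_i & \text{if } p<0,\ \rho_0=2 \text{ and } \varphi_i(0)>0,\\
1+\mathcal S_i & \text{otherwise.}
\end{cases}$$
\end{itemize}
\end{theorem}

The five lines above are values of one expression. To write it down, define
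$$\mathcal N_i=\sum_{s\in\Z}\varphi_i(s)\,(1-\rho_s).$$
The sums $\mathcal S_i$ and $\mathcal N_i$ are finite, since $\dim H_s=\rho_s=1$ for large $|s|$.

\begin{theorem}\label{Uniform}
Let $K\subset S^3$ be any knot, and let $\sigma=\pm1$ be the sign of $p$. Then
\begin{equation}\label{Formula}
\rk\HF(S^3_{p/q}(K),[i])=\mathcal S_i+2\max(\mathcal N_i,\sigma)-\sigma.
\end{equation}
\end{theorem}

\begin{example}
The left-handed trefoil has $\nu=0$, $\dim H_0=3$ and $\rho_0=2$, while $\dim H_s=\rho_s=1$ for $s\ne0$. For the slopes $\pm1$ we get $\mathcal S_0=2$ and $\mathcal N_0=-1$. So \eqref{Formula} gives rank $3$ for $+1$-surgery and rank $1$ for $-1$-surgery. The latter is the exceptional line of Theorem \ref{Main}(ii).
\end{example}

The proof in \cite{Jab} finds the kernel and cokernel of the differential of the cone separately in four cases, two of which split further into five subcases in all. We compute only the rank of the differential, and we do so once. Its image is spanned by two families of vectors, whose pivots fill an initial and a final segment of the index set. Two such segments are either disjoint or cover the set, so the vectors are either independent or span the target. The argument does not need to know which of these happens, nor the sign of $p$ or of $\nu$, nor whether $v_0$ and $h_0$ are proportional.

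As in \cite{Jab}, the inputs are the surgery formula and two basic properties of the knot Floer complex. No result proved in \cite{Jab} is used. Passing to homology and truncating the cone are standard steps \cite{OS08,OS11}. The first two statements of Lemma \ref{Rays} go back to \cite[Section 9]{OS11}, and the third is a close relative of \cite[Lemma 4.1]{HMP}; we prove all three. For integer slopes, Hom and Wan \cite[Section 2]{HW} determine which basis vectors lie in the image of the differential, distinguishing cases by $\nu$, Hom's invariant $\varepsilon$ and the slope. Ranks of surgeries can also be counted with immersed curves \cite{HRW,Han}, once the structure and pairing theorems of that theory are available. That approach gives a one-line formula for the total rank (see also \cite[Section 10]{BS}), of which \eqref{Formula} is an analogue for a single spin$^c$-structure.

\subsection{The number of distinct ranks}
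Jabuka applied Theorem \ref{Main} to bound from below the genus of a knot that yields a given rational homology sphere. Formula \eqref{Formula} shortens the proof of this bound as well.

\begin{theorem}[{Jabuka \cite[Theorem 1.3]{Jab}}]\label{Genus}
If $K$ has genus $g$, then $\rk\HF(S^3_{p/q}(K),[i])$ takes at most $g+1$ values as $[i]$ runs through $\Z/p\Z$.
\end{theorem}

\section{Review of the mapping cone formula}\label{Review}

We tensor all complexes with $\Q$. This turns ranks of abelian groups into dimensions. It does not affect $\nu$ or $\rho_s$, which are defined by ranks of maps to free abelian groups.

\subsection{Knot Floer homology}
Let $C=CFK^\infty(K)$ be the knot Floer complex \cite{OS04}. In this subsection only, $(i,j)$ denotes its two filtration levels. Set
$$\hat A_s=C\{i\le0,\ j\le s\}\,/\,C\{i\le-1,\ j\le s-1\},\qquad \hat B=C\{i=0\}.$$
These complexes are finite-dimensional, and $H_*(\hat B)\cong\Q$. The inclusions of $C\{i\le0,\ j\le s\}$ into $C\{i\le 0\}$ and into $C\{j\le s\}$ induce chain maps
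$$\hat A_s\to C\{i=0\}\qquad\text{and}\qquad \hat A_s\to C\{j=s\}.$$
The first is $\hat v_s$. The second, followed by a homotopy equivalence $C\{j=s\}\simeq\hat B$, is $\hat h_s$. The functionals $v_s,h_s\colon H_s\to\Q$ are the induced maps on homology.

We quote two standard facts, in which $g$ is the genus of $K$. The first comes from the adjunction inequality \cite[Theorem 5.1]{OS04}, and the second from the symmetry of $C$ that interchanges $i$ and $j$ \cite[Section 3.5]{OS04}. Both are also spelled out in \cite[Section 2]{Du}.
\begin{itemize}
\item[(F1)] The maps $v_s$ and $h_{-s}$ are isomorphisms for $s\ge g$. The maps $h_s$ and $v_{-s}$ vanish for $s>g$.
\item[(F2)] For each $s$ there is an isomorphism $H_s\cong H_{-s}$ that carries $v_s$ and $h_s$ to non-zero multiples of $h_{-s}$ and $v_{-s}$, respectively.
\end{itemize}

\begin{lemma}\label{Rays}
There is an integer $\mu$ such that, for all $s\in\Z$,
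$$v_s\ne0\iff s\ge\nu,\qquad h_s\neq0\iff s\le-\nu,\qquad v_s|_{\Ker h_s}\ne0\iff s\ge\mu.$$
\end{lemma}

\begin{proof}
The inclusion $C\{i\le0,\ j\le s\}\subset C\{i\le0,\ j\le s+1\}$ induces a map $f\colon H_s\to H_{s+1}$. We have $v_{s+1}f=v_s$, since all three maps come from inclusions. We also have $h_{s+1}f=0$, since $\hat h_{s+1}$ kills every element with $j\le s$. Thus $v_s\neq0$ implies $v_{s+1}|_{\Ker h_{s+1}}\neq0$. By induction, $v_s|_{\Ker h_s}\ne0$ for all $s>\nu$. By definition, $v_\nu\neq0$ and $v_s=0$ for $s<\nu$. This proves the first statement, and the third with $\mu=\nu$ or $\mu=\nu+1$. The second follows from the first by (F2).
\end{proof}

\subsection{The rational surgery formula}
Fix $[i]\in\Z/p\Z$. From now on, $x$ and $y$ range over $i+p\Z$. Define
$$D\colon\bigoplus_x H_{\bar x}\longrightarrow\bigoplus_y\Q e_y$$
by sending an element $a$ of the summand with index $x$ to
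$$D(a)=v_{\bar x}(a)\,e_x+h_{\bar x}(a)\,e_{x+p}.$$

\begin{theorem}[Ozsv\'ath--Szab\'o \cite{OS11}]\label{Cone}
There is an identification of $Spin^c(S^3_{p/q}(K))$ with $\Z/p\Z$ for which
$$\rk\HF(S^3_{p/q}(K),[i])=\dim\Ker D+\dim\Coker D.$$
\end{theorem}

This is the hat version of \cite[Theorem 1.1]{OS11}, with the $n$-th summand reindexed by $x=i+pn$. That theorem identifies $\HF$ with the homology of the cone of a chain map that induces $D$. The long exact sequence of the cone gives the form stated here.

\section{Proofs}

\subsection{Proof of Theorem \ref{Uniform}}
We first cut $D$ down to a map of finite-dimensional spaces, and then find its rank.

\smallskip
\noindent{\bf Truncation.} Take an integer $M\ge|p|+(g+1)q$. By (F1),
\begin{equation}\label{Ends}
\begin{aligned}
&v_{\bar x}\text{ is an isomorphism and }h_{\bar x}=0 &&\text{for }x\ge M-|p|,\\
&h_{\bar x}\text{ is an isomorphism and }v_{\bar x}=0 &&\text{for }x<-M+|p|.
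\end{aligned}
\end{equation}
Let
$$X=\{x\mid -M\le x<M\},\qquad Y=\{y\mid -M+p\le y<M\}.$$
By \eqref{Ends}, $D$ maps the summands with $x\notin X$ isomorphically onto the span of the $e_y$ with $y\notin Y$. It maps the remaining summands into the span of the $e_y$ with $y\in Y$. So, without changing the kernel or cokernel, we may replace $D$ by its restriction
$$D\colon A=\bigoplus_{x\in X}H_{\bar x}\longrightarrow B=\bigoplus_{y\in Y}\Q e_y.$$
Put $m=|X|$. Moving the lower endpoint by $p$ removes one member of $i+p\Z$ if $p>0$ and adds one if $p<0$, so $|Y|=m-\sigma$. Since $\dim H_{\bar x}=\rho_{\bar x}=1$ for $x\notin X$, we have
\begin{equation}\label{Counts}
\dim A=m+\mathcal S_i,\qquad \dim B=m-\sigma,\qquad \sum_{x\in X}\rho_{\bar x}=m-\mathcal N_i.
\end{equation}

\smallskip
\noindent{\bf The rank of $D$.} The image of the summand with index $x$ has dimension $\rho_{\bar x}$. It has a basis consisting of
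\begin{itemize}
\item one vector of the form $e_{x+p}+c\,e_x$, present exactly when $h_{\bar x}\neq0$, and
\item the vector $e_x$, present exactly when $v_{\bar x}|_{\Ker h_{\bar x}}\ne0$.
\end{itemize}
Call $x+p$ the \emph{pivot} of the first vector and $x$ the pivot of the second. In both cases the pivot is the index of the last non-zero coordinate in the order $\dots,i-p,\,i,\,i+p,\dots$. Hence vectors with distinct pivots are linearly independent.

As $x$ runs through $X$, Lemma \ref{Rays} and \eqref{Ends} show that the pivots of the two kinds run once through the sets
$$Y_-=\{y\in Y\mid \overline{y-p}\le-\nu\}\qquad\text{and}\qquad Y_+=\{y\in Y\mid \bar y\ge\mu\},$$
respectively. In the usual order of the integers, $Y_-$ is an initial segment of $Y$ and $Y_+$ is a final segment. They are therefore disjoint or cover $Y$. Choosing one vector for each pivot gives
$$\rk D\ \ge\ |Y_-\cup Y_+|\ =\ \min\bigl(|Y_-|+|Y_+|,\ |Y|\bigr).$$
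The reverse inequality is clear, because the image of $D$ is spanned by $|Y_-|+|Y_+|$ vectors and lies in a space of dimension $|Y|$. Since $|Y_-|+|Y_+|=\sum_{x\in X}\rho_{\bar x}$, equation \eqref{Counts} gives
$$\rk D=m-\max(\mathcal N_i,\sigma).$$
By Theorem \ref{Cone} and \eqref{Counts}, the rank of $\HF(S^3_{p/q}(K),[i])$ is
$$\dim A+\dim B-2\rk D=\mathcal S_i+2\max(\mathcal N_i,\sigma)-\sigma.$$
This is \eqref{Formula}. \qed

\subsection{Proof of Theorem \ref{Main}}
Let $\nu\ge0$. By Lemma \ref{Rays}, $\rho_s=0$ for $|s|<\nu$, and $\rho_s=1$ for every non-zero $s$ with $|s|\ge\nu$.

(i) If $\nu>0$, then $\mathcal N_i=\sum_{|s|<\nu}\varphi_i(s)$. This counts the members of $i+p\Z$ among the $(2\nu-1)q$ consecutive integers in $[(1-\nu)q,\ \nu q)$. So $\mathcal N_i\le1=\sigma$ when $p\ge(2\nu-1)q$, and $\mathcal N_i\ge\sigma$ when $0<p\le(2\nu-1)q$ or $p<0$. Substituting in \eqref{Formula} gives the three lines of (i).

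(ii) If $\nu=0$, then $\rho_0\in\{1,2\}$ and $\mathcal N_i=(1-\rho_0)\varphi_i(0)\le0$. So \eqref{Formula} equals $\mathcal S_i-1$ when $p<0$ and $\mathcal N_i<0$, and equals $\mathcal S_i+1$ otherwise. Finally, $\mathcal N_i<0$ means that $\rho_0=2$ and $\varphi_i(0)>0$. \qed

\subsection{Proof of Theorem \ref{Genus}}
View the rank $r(i)=\rk\HF(S^3_{p/q}(K),[i])$ as a function on the integer points of the circle $\mathbb R/p\Z$. By \eqref{Formula} and (F1), it depends on $i$ only through the numbers $\varphi_i(s)$ with $|s|<g$. Moreover, $\varphi_i(s)=\varphi_{i-1}(s)$ unless $i$ is congruent to $sq$ or $(s+1)q$ modulo $p$. So $r$ can change only across the points $c_s=sq-\frac12$ with $1-g\le s\le g$.

The reflection $t\mapsto q-1-t$ changes the sign of $\lfloor t/q\rfloor$ for integers $t$, so it preserves $r$ by \eqref{Formula} and (F2). It also interchanges $c_s$ and $c_{1-s}$, so these points form at most $g$ orbits. A closed half-circle joining the two fixed points of the reflection meets each orbit exactly once. Hence $r$ takes all of its values on this half-circle, and changes at most $g$ times along it. \qed

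\end{document}
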